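\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Logmodular algebras and matrix spectral factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that logmodularity does not pass from an algebra $A$ to the
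matrix algebras $M_k(A)$, even when $A$ is commutative. For each
$n\geq 1$ we construct a uniform algebra $A$ on a compact space $X$
such that $M_k(A)$ is logmodular in $M_k(C(X))$ if and only if
$k\leq n$. For $k\leq n$, every continuous positive definite
$k\times k$ matrix function $b$ on $X$ has an exact factorization
$b=a^*a$ with $a,a^{-1}\in M_k(A)$. For $k>n$ and any constant $C$,
there is such a function $b$ for which the inequalities
$$
C^{-1}b\leq a^*a\leq Cb,\qquad a,a^{-1}\in M_k(A),
$$
have no solution. In particular, scalar spectral factorization in a
uniform algebra does not imply the matrix factorization of Wiener and
Masani, even up to a constant.

The obstruction is topological and is not detected by measures. Indeed,
we also prove that over any logmodular uniform algebra, and for any
given measure, each $b$ is a bounded almost everywhere limit of
products $a^*a$ with $a,a^{-1}\in M_k(A)$.
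\end{abstract}

\maketitle

\section*{Introduction}

A closed unital subalgebra $A$ of a unital $C^*$-algebra $B$ is
{\it logmodular} if the elements $a^*a$, with $a,a^{-1}\in A$, are
dense among the positive invertible elements of $B$. It
{\it has factorization} if every positive invertible element is of this
form. Hoffman \cite{Ho} introduced logmodular uniform algebras as a
setting for the function theory of the disc, and Blecher and
Labuschagne \cite{BL} carried the notion over to operator algebras.
The structure of these algebras has since been studied in \cite{PR},
\cite{Ju}, \cite{BK}, and their representations in \cite{PR},
\cite{DJM}.

Since an operator algebra is studied together with its matrix algebras,
the definition raises a basic question:
\begin{quote}
{\it If $A$ is logmodular in $B$, is $M_k(A)$ logmodular in $M_k(B)$?}
\end{quote}
For a uniform algebra, this asks whether approximate Szeg\H o
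factorization of positive functions forces approximate factorization of
positive matrix functions. The answer is yes in the standard examples.
For $H^\infty$ this is the theorem of Wiener--Masani \cite{WM} and
Helson--Lowdenslager \cite{HL}, and for the disc algebra it follows
from the matrix Fej\'er--Riesz theorem. For finite maximal subdiagonal
algebras it follows from Arveson's factorization theorem \cite{Arv},
and for logmodular algebras of scalar matrices from Juschenko's
classification \cite{Ju}.

There is further evidence that the scalar level should control the
matrix levels. On the circle, matrix spectral factors can be computed
with the help of scalar ones \cite{JLE}. Moreover, Dritschel, Jury and
McCullough \cite{DJM} have just proved that every unital contractive
representation of a logmodular uniform algebra is completely
contractive. Yet in their discussion of the general case the
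logmodularity of $M_k(A)$ appears as a separate proviso
\cite[Remark 7.2]{DJM}. As far as we know, the question above has not
been answered, even for uniform algebras and $k=2$. We answer it in
the negative, and show that no finite number of matrix levels controls
the next one.

Some notation is needed to state the results. Let $X$ be a compact
Hausdorff space, and let $\cP_k(X)$ be the set of continuous functions
from $X$ to the positive definite $k\times k$ matrices. The Thompson
metric
$$
d(b,c):=\inf\{t\geq 0:\ e^{-t}c\leq b\leq e^{t}c\},
\qquad b,c\in\cP_k(X),
$$
induces the topology of uniform convergence on $\cP_k(X)$, and
$d(g^*bg,g^*cg)=d(b,c)$ for every invertible $g\in M_k(C(X))$. For a
closed unital subalgebra $A\subset C(X)$, we write $GL_k(A)$ for the
group of invertible elements of $M_k(A)$ and set
$$
\rho_A(b):=\inf\{d(b,a^*a):\ a\in GL_k(A)\},\qquad b\in\cP_k(X).
$$
Thus $M_k(A)$ is logmodular in $M_k(C(X))$ exactly when $\rho_A$
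vanishes on $\cP_k(X)$. Our main result, Theorem \ref{main}, provides
for each $n\geq1$ a uniform algebra $A$ such that
$$
M_k(A)\ \text{ has factorization for } k\leq n,\qquad
\sup_{b\in\cP_k(X)}\rho_A(b)=\infty\ \text{ for } k>n .
$$
The space $X$ can be taken metrizable if one asks only for
logmodularity when $k\leq n$.

In Section 1, we construct $A$. A positive matrix function $b$ of size
at most $n$ is given the factor $ub^{1/2}$, where $u$ is a new
coordinate ranging over a unitary group, and this step is iterated.
The scheme is modelled on Cole's iterated adjunction of square roots
\cite{Co}. Any approximate factorization over $A$ already takes place
after finitely many steps, in what we call a tower.

In Section 2, we describe all analytic maps of a strip into a tower.
They form a space which carries a translation flow and has the homotopy
type of a product of unitary groups of size at most $n$. We also
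construct explicit families of $k\times k$ matrix functions on the
strip, which will serve as test functions.

Section 3 is topological. We attach a rational cohomology class of
degree $2k-2$ to each family of almost closed paths in $GL_k(\CC)$. Its
$m$-th power is nonzero for a certain concatenation of $m$ families of
loops, whereas the class itself vanishes for families that factor
through a product of smaller unitary groups.

In Section 4, we prove the main theorem. An approximate factor would
determine each test function up to an error which varies slowly along
the strip. Such an error is described, up to homotopy, by a bounded
number of parameters per unit length, and the test functions need more
than that. The comparison between the length of loops and the degree
of the homology which they carry goes back to Morse theory and to
Gromov \cite{Gr}. Counting parameters per unit time is the idea behind
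mean dimension \cite{LW}. Cohomological obstructions on
high-dimensional spaces are familiar in $C^*$-algebra theory from the
work of Phillips \cite{Ph} and Villadsen \cite{Vi}.

In Section 5, we prove a positive result for all logmodular uniform
algebras. The set $\{a^*a: a\in GL_k(A)\}$ is always weakly dense in
$\cP_k(X)$, although in our examples it is nowhere dense in norm.

\section{Adjoining spectral factors}

This section contains the construction of the algebras and the
reduction of the problem to finitely many generators.

Let $\BB_k$ be the compact convex set of self-adjoint $k\times k$
matrices of norm at most one, and let $U(l)$ be the unitary group of
$\CC^l$. A {\it tower of width $n$ over $\BB_k$} consists of an integer
$r\geq0$, integers $1\leq n_1,\ldots,n_r\leq n$, and functions
$$
b_j\in\cP_{n_j}\big(\BB_k\times U(n_1)\times\cdots\times
U(n_{j-1})\big),\qquad j=1,\ldots,r.
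$$
We associate with it the spaces
$$
E:=U(n_1)\times\cdots\times U(n_r),\qquad Y:=\BB_k\times E,
$$
and the invertible matrix functions
$$
z_j(h,u_1,\ldots,u_r):=u_j\,b_j(h,u_1,\ldots,u_{j-1})^{1/2},
\qquad (h,u_1,\ldots,u_r)\in Y.
$$
The {\it algebra of the tower} is the closed unital subalgebra
$\cA\subset C(Y)$ generated by the entries of the $z_j$ and the
$z_j^{-1}$. It need not separate the points of $Y$. The letter $h$
also denotes the coordinate function $Y\to\BB_k$.

Fix $n\geq1$. Let $X_0:=\prod_{k\geq1}\BB_k$, with coordinate
functions $h_k:X_0\to\BB_k$. By recursion on the ordinal $\alpha$, we
define a compact Hausdorff space $X_\alpha$ and choose a set
$S_\alpha\subset\bigcup_{l\leq n}\cP_l(X_\alpha)$. The space is
$$
X_\alpha:=X_0\times\prod_{\beta<\alpha}\ \prod_{b\in S_\beta}U(n_b),
$$
where $n_b$ is the size of $b$. We stop at $X:=X_\kappa$, and we use
two versions of the construction.
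\begin{enumerate}
\item[(a)] $\kappa$ is the first uncountable ordinal, and
$S_\alpha=\bigcup_{l\leq n}\cP_l(X_\alpha)$.
\item[(b)] $\kappa$ is the first infinite ordinal, and $S_\alpha$ is a
countable set containing a dense subset of $\cP_l(X_\alpha)$ for each
$l\leq n$. In this version all the $X_\alpha$, $\alpha\leq\kappa$, are
metrizable, so that such a choice is possible.
\end{enumerate}
Functions on $X_\alpha$ are regarded as functions on $X$. For
$\beta<\kappa$ and $b\in S_\beta$, let $u_{\beta,b}:X\to U(n_b)$ be the
corresponding coordinate, and put $z_{\beta,b}:=u_{\beta,b}\,b^{1/2}$.
We denote by $A_n$ the closed unital subalgebra of $C(X)$ generated by
the entries of all the $z_{\beta,b}$ and $z_{\beta,b}^{-1}$.

\begin{lemma}\label{small}
$A_n$ is a uniform algebra on $X$. If $l\leq n$, then $M_l(A_n)$ has
factorization in $M_l(C(X))$ in version {\rm(a)}, and is logmodular in
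$M_l(C(X))$ in version {\rm(b)}.
\end{lemma}

\begin{proof}
We have $z_{\beta,b}\in GL_{n_b}(A_n)$ and
$z_{\beta,b}^*z_{\beta,b}=b$. By the Stone--Weierstrass theorem, each
element of $\cP_l(X)$ is a uniform limit of a sequence of elements of
$\cP_l(X)$ which depend on finitely many coordinates. This proves the
assertion in version (b). It also shows that each element of
$\cP_l(X)$ depends on countably many coordinates. In version (a) it
therefore belongs to $S_\beta$ for some $\beta<\kappa$. Finally, the
case $l=1$ shows that the moduli of the functions in $A_n$ separate
the points of $X$.
\end{proof}

\begin{lemma}\label{reduction}
Let $k\geq1$ and $R,t>0$, and suppose that $\rho_{A_n}(e^{Rh_k})<t$.
Then there is a tower of width $n$ over $\BB_k$ whose algebra $\cA$
satisfies $\rho_\cA(e^{Rh})<t$.
\end{lemma}

\begin{proof}
Choose $a\in GL_k(A_n)$ with $d(e^{Rh_k},a^*a)<t$. Approximating $a$
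and $a^{-1}$, we find a finite set $J$ of pairs $(\beta,b)$, and
$k\times k$ matrices $p,q$ whose entries are polynomials in the entries
of $z_{\beta,b}^{\pm1}$, $(\beta,b)\in J$, such that
\begin{equation}\label{pq}
\|pq-I\|<1,\qquad \|qp-I\|<1,\qquad d(e^{Rh_k},p^*p)<t.
\end{equation}
List $J$ as $(\beta_1,b_1),\ldots,(\beta_r,b_r)$ with
$\beta_1\leq\cdots\leq\beta_r$, and let $n_j:=n_{b_j}$. Identify
$Y=\BB_k\times\prod_jU(n_j)$ with the subset of $X$ on which $h_l=0$
for $l\neq k$ and $u_{\beta,b}=I$ for $(\beta,b)\notin J$.

Since $b_j$ is a function on $X_{\beta_j}$, its restriction to $Y$
depends only on $h_k$ and on the first $j-1$ unitary coordinates. These
restrictions thus form a tower of width $n$, and $p|_Y$ and $q|_Y$
belong to $M_k(\cA)$. By \eqref{pq}, $p|_Y$ is invertible in
$M_k(\cA)$ and $\rho_\cA(e^{Rh})<t$.
\end{proof}

\section{Analytic strips in a tower}

Here we parametrize the analytic maps of a strip whose boundary values
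lie in a tower, and we introduce the test functions to be used in
Section 4.

Let $\Sigma:=\{\zeta\in\CC:|\im\zeta|<1\}$, and let $\omega$ be the
harmonic measure on $\partial\Sigma$ for the point $0$. The spaces
$H^\infty$ and $H^2$ of $\Sigma$ are obtained from those of the disc by
a conformal map fixing $0$, and are regarded as subspaces of
$L^2(\omega)$. Thus $f(0)=\int f\,d\omega$ for $f\in H^2$. The measure
$\omega$ has a positive continuous density with respect to length.
Hence, for uniformly bounded sequences of functions on
$\partial\Sigma$, convergence in $L^2(\omega)$, convergence in
$\omega$-measure, and convergence in $L^2_{\rm loc}(\partial\Sigma)$
are equivalent.

We use the matrix spectral factorization theorem (\cite{WM},
\cite{HL}) in the following form. If $\beta:\partial\Sigma\to M_l$ is
measurable and $c^{-1}I\leq\beta\leq cI$ for some $c\geq1$, then there
is a unique $O_\beta\in GL_l(H^\infty)$ such that
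$O_\beta^*O_\beta=\beta$ a.e. and $O_\beta(0)$ is positive definite.
The solutions $f\in GL_l(H^\infty)$ of $f^*f=\beta$ are the functions
$vO_\beta$ with $v\in U(l)$.

The factor $O_\beta$ is known to depend continuously on $\beta$ (see
\cite{Ba}, \cite{ESS}). The case we need has a short proof.

\begin{lemma}\label{cont}
If $c^{-1}I\leq\beta_i,\beta\leq cI$ and $\beta_i\to\beta$ in
$L^2(\omega)$, then $O_{\beta_i}\to O_\beta$ in $L^2(\omega)$.
\end{lemma}

\begin{proof}
Let $P_+$ be the orthogonal projection onto $M_l(H^2)$, and let
$T_\beta f:=P_+(\beta f)$ for $f\in M_l(H^2)$. Then
$\|T_\beta^{-1}\|\leq c$. The bounded function
$f_\beta:=O_\beta^{-1}O_\beta(0)^{-1}$ satisfies
$T_\beta f_\beta=P_+(O_\beta^*)O_\beta(0)^{-1}=I$. Consequently,
$$
\|f_{\beta_i}-f_\beta\|_2
=\|T_{\beta_i}^{-1}(T_\beta-T_{\beta_i})f_\beta\|_2
\leq c\,\|(\beta-\beta_i)f_\beta\|_2\longrightarrow0 .
$$
Since $O_\beta^{-1}=f_\beta\,f_\beta(0)^{-1/2}$, we obtain
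$O_{\beta_i}^{-1}\to O_\beta^{-1}$ in $L^2(\omega)$. The functions
$O_{\beta_i}$ are uniformly bounded, and the lemma follows.
\end{proof}

Let $\cW$ be the convex set of measurable maps
$w:\partial\Sigma\to\BB_k$. Given a tower over $\BB_k$, let $\cD$ be
the set of measurable maps
$\Phi=(w,u_1,\ldots,u_r):\partial\Sigma\to Y$ such that
$$
z_j\circ\Phi\in GL_{n_j}(H^\infty),\qquad j=1,\ldots,r.
$$
Maps which agree a.e. are identified, and both sets carry the metric of
$L^2(\omega)$. For $\Phi\in\cD$, let $v_j(\Phi)$ be the unitary factor
in the polar decomposition of the invertible matrix
$(z_j\circ\Phi)(0)$, and put
$v(\Phi):=(v_1(\Phi),\ldots,v_r(\Phi))\in E$. For $s\in\RR$, we write
$(\sigma_s\Phi)(\zeta):=\Phi(\zeta+s)$, and similarly for elements of
$\cW$.

\begin{lemma}\label{strips}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $\Phi\mapsto(w,v(\Phi))$ is a homeomorphism of
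$\cD$ onto $\cW\times E$. In particular, $\cD$ is homotopy equivalent
to $E$.
\item[(ii)] The map $(s,\Phi)\mapsto\sigma_s\Phi$ is continuous from
$\RR\times\cD$ to $\cD$.
\item[(iii)] If $a\in GL_k(\cA)$, then $a\circ\Phi\in GL_k(H^\infty)$
for every $\Phi\in\cD$. The map
$$
F:\cD\to GL_k(\CC),\qquad F(\Phi):=(a\circ\Phi)(0),
$$
is continuous and bounded by $\|a\|$, and
$F(\sigma_s\Phi)=(a\circ\Phi)(s)$ for $s\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composition with a continuous function on a compact set preserves
convergence in measure. Hence
$(z_j\circ\Phi)(0)=\int z_j\circ\Phi\,d\omega$ depends continuously on
$\Phi$, and so does $v(\Phi)$.

Now let $\Phi=(w,u_1,\ldots,u_r)$ be any measurable map into $Y$, and
put $\beta_j:=b_j(w,u_1,\ldots,u_{j-1})$. Then
$z_j\circ\Phi=u_j\beta_j^{1/2}$. By the factorization theorem, we have
$\Phi\in\cD$ and $v(\Phi)=(v_1,\ldots,v_r)$ if and only if
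\begin{equation}\label{recursion}
u_j=v_j\,O_{\beta_j}\,\beta_j^{-1/2},\qquad j=1,\ldots,r.
\end{equation}
The right-hand side is unitary a.e. and involves only $w$, $v_j$ and
$u_1,\ldots,u_{j-1}$. So \eqref{recursion} determines exactly one
$\Phi\in\cD$ for each $(w,v)\in\cW\times E$. The functions
$b_j^{\pm1}$ are bounded, so Lemma \ref{cont} and induction on $j$ show
that $\Phi$ depends continuously on $(w,v)$. This proves (i).

Translations preserve $H^\infty$ and act jointly continuously on
$L^2_{\rm loc}(\partial\Sigma)$, which gives (ii). For (iii), note that
$f\mapsto f\circ\Phi$ is a contractive unital homomorphism of $C(Y)$
into $L^\infty(\omega)$ which sends the generators of $\cA$ into
$H^\infty$. It therefore maps $\cA$ into $H^\infty$ and $GL_k(\cA)$
into $GL_k(H^\infty)$. Continuity and boundedness follow from
$F(\Phi)=\int a\circ\Phi\,d\omega$. The last formula holds because
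$a\circ\sigma_s\Phi$ is the translate of $a\circ\Phi$ by $s$.
\end{proof}

We turn to the test functions. Let $\PP$ be the set of rank one
orthogonal projections on $\CC^k$. This is the complex projective
space, a closed connected oriented manifold of dimension $2k-2$.
Consider the entire function
$$
\psi(\zeta):=\frac12+\frac1{\sqrt\pi}\int_0^\zeta e^{-\xi^2}\,d\xi ,
$$
which increases from $0$ to $1$ along the real line. For $\nu>0$,
$m\geq1$, and $p=(P_1,\ldots,P_m)\in\PP^m$, define
\begin{equation}\label{test}
g_p(\zeta):=e^{2\pi i\psi(\nu\zeta-1)P_1}\,
e^{2\pi i\psi(\nu\zeta-2)P_2}\cdots e^{2\pi i\psi(\nu\zeta-m)P_m},
\qquad\zeta\in\CC.
\end{equation}
The point of the next lemma is that its bounds do not depend on $m$.

\begin{lemma}\label{testlemma}
For each $\nu>0$ there is $R=R(\nu)>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $m$ and $p\in\PP^m$, we have
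$g_p\in GL_k(H^\infty)$, and
$$
w_p:=R^{-1}\log(g_p^*g_p)\big|_{\partial\Sigma}
$$
belongs to $\cW$. The map $p\mapsto w_p$ is continuous.
\item[(ii)] For each $\eta>0$ and all sufficiently large $T$,
depending only on $\eta$, $\nu$ and $k$, we have
$\|\sigma_sw_p\|_2<\eta$ for all $m$, all $p\in\PP^m$, and
$s\in\{-T,\ m/\nu+T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating along horizontal lines, we get
\begin{equation}\label{tails}
|\psi(x+iy)|\leq e^{y^2-x^2}\quad(x\leq0),\qquad
|1-\psi(x+iy)|\leq e^{y^2-x^2}\quad(x\geq0).
\end{equation}
So there is $C_\nu>0$ such that
$|e^{\pm2\pi i\psi(x+iy)}-1|\leq C_\nu e^{-x^2}$ for $x\in\RR$ and
$|y|\leq\nu$. Since $e^{\lambda P}=I+(e^\lambda-1)P$ for $P\in\PP$,
\begin{equation}\label{gbound}
\|g_p(\zeta)^{\pm1}-I\|\leq
\exp\Big(C_\nu\sum_{j=1}^me^{-(\nu\re\zeta-j)^2}\Big)-1,
\qquad\zeta\in\overline\Sigma .
\end{equation}
The sum is at most $1+\sqrt\pi<3$, so $\|g_p^{\pm1}\|\leq e^{3C_\nu}$
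on $\overline\Sigma$. Thus (i) holds with $R:=6C_\nu$, the continuity
being a consequence of bounded convergence.

If $s\in\{-T,m/\nu+T\}$ and $|\re\zeta|\leq T/2$, then
$\nu\re(\zeta+s)$ is at distance at least $\nu T/2$ from $[0,m]$. By
\eqref{gbound}, $w_p(\zeta+s)\to0$ as $T\to\infty$, uniformly in $m$,
$p$ and such $\zeta\in\partial\Sigma$. Since $\|w_p\|\leq1$ and
$\omega\{|\re\zeta|>T/2\}\to0$, we obtain (ii).
\end{proof}

\section{A cohomology class for families of paths}

The three lemmas of this section contain all the topology that we need.
Cohomology is singular cohomology with rational coefficients, and the
standard facts used below can be found in \cite{Ha}. In particular,
$H^*(U(l))$ is an exterior algebra on generators of degrees
$1,3,\ldots,2l-1$.

Let $\iota$ be the standard generator of $H^1([0,1],\{0,1\})$. For any
space $Z$, the cross product $\alpha\mapsto\alpha\times\iota$ is an
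isomorphism
$$
H^{j-1}(Z)\longrightarrow H^j(Z\times[0,1],Z\times\{0,1\}).
$$
Since $\iota^2=0$, the product of any two classes in
$H^*(Z\times[0,1],Z\times\{0,1\})$ is zero.

Fix $k\geq2$. Let $G:=GL_k(\CC)$ and $V:=\{u\in M_k:\|u-I\|<1\}$, a
convex subset of $G$. Let $e_1$ be the first basis vector of $\CC^k$,
and define $q:G\to S^{2k-1}$ by $q(u):=ue_1/\|ue_1\|$. We denote by
$$
\mathbf x\in H^{2k-1}(G,V)\cong H^{2k-1}(G)
$$
the pullback under $q$ of a generator of $H^{2k-1}(S^{2k-1})$.

A {\it family of almost closed paths} over $Z$ is a continuous map
$\gamma:Z\times[0,1]\to G$ which sends $Z\times\{0,1\}$ into $V$. We
define its class $\tau(\gamma)\in H^{2k-2}(Z)$ by
$$
\gamma^*\mathbf x=\tau(\gamma)\times\iota .
$$
This class is unchanged by homotopies through families of almost closed
paths, and it is compatible with restriction to subsets of $Z$. Paths
defined on another compact interval are reparametrized affinely.

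\begin{lemma}\label{nonzero}
Let $\theta_1,\ldots,\theta_m:[0,1]\to\RR$ be continuous functions with
\begin{equation}\label{ends}
\sum_{j=1}^m|\theta_j(0)|\leq\frac1{16},\qquad
\sum_{j=1}^m|1-\theta_j(1)|\leq\frac1{16}.
\end{equation}
For $p=(P_1,\ldots,P_m)\in\PP^m$, let
$\gamma(p,s):=e^{2\pi i\theta_1(s)P_1}\cdots e^{2\pi i\theta_m(s)P_m}$.
Then $\|\gamma(p,s)-I\|<1/2$ for $s=0,1$, and $\tau(\gamma)^m\neq0$ in
$H^*(\PP^m)$.
\end{lemma}

\begin{proof}
The factors are unitary, so \eqref{ends} gives
$\|\gamma(p,s)-I\|\leq2\pi/16<1/2$ for $s=0,1$.

Consider first the family $\lambda(P,s):=e^{2\pi isP}$ over $\PP$. It
consists of loops based at $I$, so it descends to a map
$\bar\lambda:(\PP\times\TT,\PP\times\{1\})\to(G,V)$, and
$$
(q\circ\bar\lambda)(P,\xi)=e_1+(\xi-1)Pe_1,\qquad P\in\PP,\ \xi\in\TT.
$$
A unit vector $y\neq e_1$ has exactly one preimage under this map.
Indeed, $P$ must be the projection onto $\CC(y-e_1)$. With
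$c:=\langle e_1,y\rangle\neq1$, we then have
$Pe_1=\frac{c-1}{2-c-\bar c}\,(y-e_1)$, and the only solution is
$\xi=(1-\bar c)/(c-1)$, which lies in $\TT$. Thus $q\circ\bar\lambda$
is a map between closed connected oriented manifolds of dimension
$2k-1$ which is a homeomorphism over the complement of a point. Its
degree is $\pm1$. Hence $\bar\lambda^*\mathbf x\neq0$, and so
$\tau(\lambda)\neq0$.

The conditions \eqref{ends} define a convex set of $m$-tuples of
functions. By homotopy invariance, we may assume that
$\theta_j(s)=\min\{1,\max\{0,ms-j+1\}\}$. Then $\gamma(p,\cdot)$ is the
concatenation of the loops $\lambda(P_1,\cdot),\ldots,\lambda(P_m,\cdot)$.
The pullback of $\mathbf x$ is now defined relative to
$\PP^m\times\{0,\frac1m,\ldots,1\}$, and there it splits into the
contributions of the $m$ subintervals. Therefore
$$
\tau(\gamma)=\sum_{j=1}^m\mathrm{pr}_j^*\,\tau(\lambda),
$$
where $\mathrm{pr}_j:\PP^m\to\PP$ is the $j$-th projection. The class
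$\tau(\lambda)$ has even degree, and its square is zero for reasons of
dimension. By the K\"unneth theorem,
$\tau(\gamma)^m=m!\;\tau(\lambda)\times\cdots\times\tau(\lambda)\neq0$.
\end{proof}

The next lemma is the only place where the width of a tower plays a
role.

\begin{lemma}\label{zero}
Let $D$ be a space homotopy equivalent to
$U(n_1)\times\cdots\times U(n_r)$, where $n_j<k$ for all $j$. Let
$\Psi:[0,1]\times D\to G$ and $c:Z\times[0,1]\to D$ be continuous.
Assume that $c(\cdot,0)$ and $c(\cdot,1)$ are constant, with values
$d_0$ and $d_1$, and that $\Psi(0,d_0),\Psi(1,d_1)\in V$. Then the
family $\gamma(p,s):=\Psi(s,c(p,s))$ satisfies $\tau(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $D':=[0,1]\times D$ and $L:=\{(0,d_0),(1,d_1)\}$. The map $\gamma$
factors as
$$
(Z\times[0,1],Z\times\{0,1\})\longrightarrow(D',L)
\stackrel{\Psi}{\longrightarrow}(G,V).
$$
The algebra $H^*(D')$ is generated by classes of degree at most $2k-3$.
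So each element of $H^{2k-1}(D')$ is a sum of products of two classes
of positive degree. Since $L$ is finite, the ring homomorphism
$H^*(D',L)\to H^*(D')$ is surjective in degrees $\geq1$ and injective
in degrees $\geq2$. It follows that $\Psi^*\mathbf x$ is a sum of
products of two classes in $H^*(D',L)$. All such products pull back to
zero in $H^*(Z\times[0,1],Z\times\{0,1\})$.
\end{proof}

The last lemma is a form of the Lusternik--Schnirelmann argument.

\begin{lemma}\label{dimension}
Let $\Pi:Z\to\RR^\ell$ be continuous, let $\alpha\in H^j(Z)$, and let
$\delta>0$. If $\alpha$ restricts to zero on $\Pi^{-1}(\Omega)$ for
every open set $\Omega\subset\RR^\ell$ of diameter less than $\delta$,
then $\alpha^{\ell+1}=0$.
\end{lemma}

\begin{proof}
Take a sufficiently fine triangulation of $\RR^\ell$. For
$i=0,\ldots,\ell$, consider the open stars, in the barycentric
subdivision, of the barycenters of the $i$-dimensional simplices. They
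are pairwise disjoint and have diameter less than $\delta$. Let $Z_i$
be the preimage of their union. Then $Z_i$ is a disjoint union of open
sets on which $\alpha$ vanishes, so $\alpha$ comes from $H^j(Z,Z_i)$.
The open sets $Z_0,\ldots,Z_\ell$ cover $Z$. Hence $\alpha^{\ell+1}$
comes from $H^*(Z,Z_0\cup\cdots\cup Z_\ell)=0$.
\end{proof}

\section{The failure of matrix logmodularity}

We now combine the two preceding sections to obtain a lower bound which
holds for all towers at once, whatever their length. The main theorem
and its consequences follow.

\begin{theorem}\label{tower}
Let $k>n\geq1$ and $t>0$. There is $R>0$, depending only on $k$ and
$t$, such that the algebra $\cA$ of every tower of width $n$ over
$\BB_k$ satisfies $\rho_\cA(e^{Rh})\geq t$.
\end{theorem}

\begin{proof}
Set
$$
K:=e^{t/2},\qquad \nu:=8k^2K^2,
$$
and let $R=R(\nu)$ be given by Lemma \ref{testlemma}. Suppose that, for
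some tower of width $n$, there is $a\in GL_k(\cA)$ with
\begin{equation}\label{assume}
K^{-2}e^{Rh}\leq a^*a\leq K^2e^{Rh}\quad\text{on } Y.
\end{equation}
Let $F:\cD\to G$ be the map associated with $a$ in Lemma \ref{strips},
and identify $\cD$ with $\cW\times E$.

{\it Step 1. Choice of constants.} Put $M:=\max\{1,\|a\|\}$ and
$\varepsilon:=1/(4KM)$. Regard the compact manifold $E$ as a
submanifold of some $\RR^{\ell_0}$, and let $\dist$ be its Riemannian
distance. Since $F$ is continuous and $\{0\}\times E$ is compact, there
is $\eta>0$ such that
\begin{equation}\label{osc}
\|F(w,v)-F(w',v')\|<\varepsilon\quad\text{if}\quad
\|w\|_2<\eta,\ \ \|w'\|_2<\eta,\ \ \dist(v,v')<\eta.
\end{equation}
We take $\eta$ so small that the open balls of radius $\eta$ in $E$ are
contractible. Choose $0<\delta\leq\varepsilon$ such that
$\dist(v,v')<\eta$ whenever $v,v'\in E$ are at Euclidean distance less
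than $\delta$. Finally, choose $T>0$ for which Lemma
\ref{testlemma}(ii) holds with this $\eta$, and so large that
\begin{equation}\label{T}
\sum_{j=0}^\infty e^{-(\nu T+j)^2}\leq\frac1{16}.
\end{equation}
None of these constants depends on the integer $m\geq1$, which will be
chosen at the end.

Let $\Delta:=[-T,\,m/\nu+T]$. Divide this interval into
$N:=\lceil2K^2(m/\nu+2T)\rceil$ equal parts by points
$s_0<s_1<\cdots<s_N$. Each part has length at most $1/(2K^2)$. Consider
the family
$$
\gamma:\PP^m\times\Delta\to G,\qquad\gamma(p,s):=g_p(s),
$$
where $g_p$ is given by \eqref{test}. By \eqref{tails} and \eqref{T},
the functions $\theta_j(s)=\psi(\nu s-j)$ satisfy \eqref{ends} at the
endpoints of $\Delta$. Lemma \ref{nonzero} gives
\begin{equation}\label{lower}
\tau(\gamma)^m\neq0,\qquad
\|g_p(s)-I\|<\tfrac12\ \text{ for } s\in\{s_0,s_N\}.
\end{equation}

{\it Step 2. The error varies slowly.} For $p\in\PP^m$, let
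$\Phi_p\in\cD$ correspond to $(w_p,1)\in\cW\times E$, and let
$f_p:=a\circ\Phi_p\in GL_k(H^\infty)$. Since $e^{Rw_p}=g_p^*g_p$,
relation \eqref{assume} yields
$K^{-2}g_p^*g_p\leq f_p^*f_p\leq K^2g_p^*g_p$ a.e. on $\partial\Sigma$.
Hence the function
$$
\Theta_p:=g_pf_p^{-1}\in GL_k(H^\infty)
$$
and its inverse are bounded by $K$ on $\partial\Sigma$, and therefore
on $\Sigma$. Cauchy's estimate on discs of radius one now gives
\begin{equation}\label{lip}
\|\Theta_p(s)^{\pm1}\|\leq K,\qquad
\|\Theta_p(s)-\Theta_p(s')\|\leq K|s-s'|,\qquad s,s'\in\RR.
\end{equation}
By Lemmas \ref{strips} and \ref{testlemma}, the map
$c(p,s):=\sigma_s\Phi_p$ is continuous from $\PP^m\times\Delta$ to
$\cD$, and
\begin{equation}\label{split}
\gamma(p,s)=\Theta_p(s)\,F(c(p,s)).
\end{equation}
In particular, $\Theta_p(s)$ is jointly continuous in $(p,s)$. Define
the continuous map
$$
\Pi:\PP^m\to\RR^\ell,\qquad
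\Pi(p):=\Big(\Theta_p(s_0),\ldots,\Theta_p(s_N),\,
v(c(p,s_0)),\,v(c(p,s_N))\Big),
$$
where $\ell:=2k^2(N+1)+2\ell_0$. By the choice of $\nu$,
\begin{equation}\label{count}
\ell\leq\frac m2+8k^2K^2T+4k^2+2\ell_0 .
\end{equation}

{\it Step 3. The class vanishes near each fiber of $\Pi$.} Let
$\Omega\subset\RR^\ell$ be an open set of diameter less than $\delta$
such that $Z:=\Pi^{-1}(\Omega)$ is nonempty, and fix $p_0\in Z$. We
claim that $\tau(\gamma)$ restricts to zero on $Z$.

Each $s\in\Delta$ is within $1/(4K^2)$ of some $s_i$. By \eqref{lip},
$$
\|\Theta_p(s)-\Theta_{p_0}(s)\|<\delta+\frac1{2K}<\frac1K,
\qquad p\in Z,\ s\in\Delta.
$$
Since $\|\Theta_{p_0}(s)^{-1}\|\leq K$, the segment from $\Theta_p(s)$
to $\Theta_{p_0}(s)$ lies in $G$. We move the first factor in
\eqref{split} along this segment. At $s=s_0$ and $s=s_N$ the product
changes by at most $\delta M\leq1/4$, so it stays in $V$ by
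\eqref{lower}. Thus, over $Z$, the family $\gamma$ is homotopic through
families of almost closed paths to
$$
(p,s)\longmapsto\Psi(s,c(p,s)),\qquad\text{where}\quad
\Psi(s,\Phi):=\Theta_{p_0}(s)F(\Phi).
$$

Next we fix the endpoints of $c$. For $i\in\{0,N\}$, let
$$
\cO_i:=\big\{(w,v')\in\cW\times E:\ \|w\|_2<\eta,\ \
\dist\big(v',v(c(p_0,s_i))\big)<\eta\big\}.
$$
This set is contractible. It contains $c(p,s_i)$ for all $p\in Z$, by
the choice of $T$ and $\delta$, because the $\cW$-component of
$c(p,s_i)$ is $\sigma_{s_i}w_p$. If $\Phi\in\cO_i$, then \eqref{osc},
\eqref{lip} and \eqref{split} give
$$
\|\Psi(s_i,\Phi)-g_{p_0}(s_i)\|
\leq K\,\|F(\Phi)-F(c(p_0,s_i))\|\leq K\varepsilon\leq\tfrac14,
$$
so that $\Psi(s_i,\Phi)\in V$. Deform $c(\cdot,s_i)|_Z$ to a constant
map inside $\cO_i$, for $i=0$ and $i=N$. The pair
$(Z\times\Delta,Z\times\partial\Delta)$ has the homotopy extension
property, so these deformations extend to a homotopy from
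$c|_{Z\times\Delta}$ to a map $c':Z\times\Delta\to\cD$ which is
constant on each end. Composing with $\Psi$, we obtain a homotopy
through families of almost closed paths which ends at
$(p,s)\mapsto\Psi(s,c'(p,s))$. The space $\cD$ is homotopy equivalent
to $E$, and $n_j\leq n<k$. Lemma \ref{zero} now proves the claim.

{\it Step 4. Conclusion.} By Step 3 and Lemma \ref{dimension},
$\tau(\gamma)^{\ell+1}=0$. By \eqref{count}, we have $\ell+1\leq m$
when $m$ is large. Then $\tau(\gamma)^m=0$, which contradicts
\eqref{lower}. So \eqref{assume} has no solution $a\in GL_k(\cA)$, and
$\rho_\cA(e^{Rh})\geq t$.
\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{main}
For each $n\geq1$ there is a uniform algebra $A$ on a compact Hausdorff
space $X$ with the following properties.
\begin{enumerate}
\item[(i)] If $k\leq n$, then every $b\in\cP_k(X)$ is equal to $a^*a$
for some $a\in GL_k(A)$.
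\item[(ii)] If $k>n$, then $\rho_A$ is unbounded on $\cP_k(X)$. In
particular, $M_k(A)$ is not logmodular in $M_k(C(X))$.
\end{enumerate}
There is also a uniform algebra $A$ on a compact metrizable space $X$
which satisfies {\rm(ii)} and for which $M_k(A)$ is logmodular in
$M_k(C(X))$ for all $k\leq n$.
\end{theorem}

\begin{proof}
Take $A=A_n$, in version (a) for the first assertion and in version (b)
for the second. The statements about $k\leq n$ are Lemma \ref{small}.
Let $k>n$ and $t>0$, and let $R$ be given by Theorem \ref{tower}. Then
$\rho_A(e^{Rh_k})\geq t$ by Lemma \ref{reduction}.
\end{proof}

For $n=1$ we obtain a uniform algebra in which every strictly positive
continuous function is the modulus of an invertible element, while
$M_2(A)$ is not logmodular. Thus logmodularity is not stable under
tensoring with $M_2$.

The trivial choice $a=I$ always gives $\rho_A(b)\leq d(b,I)$. In our
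examples this bound cannot be improved at any scale.

\begin{corollary}\label{sharp}
Let $A$ be either of the algebras in Theorem \ref{main}, and let $k>n$.
Then
$$
\sup\{\rho_A(b):\ b\in\cP_k(X),\ d(b,I)=t\}=t
\qquad\text{for every } t>0,
$$
and the set $\{a^*a:a\in GL_k(A)\}$ is nowhere dense in $\cP_k(X)$.
\end{corollary}

\begin{proof}
The function $\rho_A$ is $1$-Lipschitz for $d$, and
$\rho_A(a^*ba)=\rho_A(b)$ for $a\in GL_k(A)$. Let $t,\varepsilon>0$,
and choose $b_0$ with $\rho_A(b_0)>t$. Replacing $b_0$ by a suitable
$a^*b_0a$, we may assume that $L:=d(b_0,I)<\rho_A(b_0)+\varepsilon$.
Note that $L>t$. The function $b:=b_0^{t/L}$ satisfies $d(b,I)=t$ and
$d(b,b_0)=L-t$, so
$$
\rho_A(b)\geq\rho_A(b_0)-(L-t)>t-\varepsilon .
$$
This proves the formula. In particular, there are functions $b$
arbitrarily close to $I$ with $\rho_A(b)>0$. For each $a\in GL_k(A)$,
the functions $a^*ba$ then come arbitrarily close to $a^*a$ and lie
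outside the closure $\{\rho_A=0\}$ of our set. Hence this closure has
empty interior.
\end{proof}

\section{Matrix factorization almost everywhere}

In this last section we show that scalar logmodularity does imply a
weaker form of matrix factorization. It follows that Theorem \ref{main}
could not have been proved by separating a matrix function from the
products $a^*a$ with finitely many measures. The method, a repeated
diagonal normalization controlled by a determinant, is familiar from
matrix scaling.

\begin{theorem}\label{ae}
Let $A$ be a logmodular uniform algebra on $X$, let $b\in\cP_k(X)$, and
let $\mu$ be a Borel probability measure on $X$. Then there is a
sequence $a_j\in GL_k(A)$ such that
$$
\sup_jd(b,a_j^*a_j)<\infty\qquad\text{and}\qquad
a_j^*a_j\to b\quad\mu\text{-a.e.}
$$
Consequently, $\{a^*a:a\in GL_k(A)\}$ is dense in $\cP_k(X)$ for the
weak topology of $M_k(C(X))$.
\end{theorem}

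\begin{proof}
For a positive definite $k\times k$ matrix $c$, let $\diag c$ be its
diagonal part, and put
$$
\varphi(c):=k\log\frac{\tr c}{k}-\log\det c,\qquad
\chi(c):=\int_{U(k)}\varphi\big(\diag(u^*cu)\big)\,du,
$$
where $du$ is normalized Haar measure. By the inequality of the
arithmetic and geometric means, $\varphi\geq0$, with equality only at
scalar matrices. So $\chi$ is continuous and nonnegative. If
$\chi(c)=0$, then $\langle cy,y\rangle=\tr c/k$ for every unit vector
$y$, and $c$ is scalar.

We construct $c_j\in\cP_k(X)$ recursively, starting from $c_0:=b$.
Given $c_j$, Fubini's theorem provides a constant matrix $u_j\in U(k)$
such that $D_j:=\diag(u_j^*c_ju_j)$ satisfies
\begin{equation}\label{gain}
\int\varphi(D_j)\,d\mu\geq\int\chi(c_j)\,d\mu .
\end{equation}
Since $A$ is logmodular, there is a diagonal matrix $q_j\in GL_k(A)$
with
$$
e^{-2^{-j}}I\leq q_j^*D_jq_j\leq I .
$$
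Let $c_{j+1}:=q_j^*u_j^*c_ju_jq_j$. Its diagonal part is $q_j^*D_jq_j$,
so
\begin{equation}\label{trace}
ke^{-2^{-j}}\leq\tr c_{j+1}\leq k,\qquad
\det c_{j+1}\geq e^{-k2^{-j}}\,\frac{\det c_j}{\det D_j}.
\end{equation}
As $\tr D_j=\tr c_j$, we have
$\log\det D_j-\log\det c_j=\varphi(c_j)-\varphi(D_j)$. Therefore
\begin{equation}\label{descent}
\varphi(c_{j+1})\leq\varphi(c_j)-\varphi(D_j)+k2^{-j}
\quad\text{on } X.
\end{equation}

By \eqref{descent}, the functions $\varphi(c_j)$ are uniformly bounded.
Together with \eqref{trace}, this shows that all the $c_j$ take values
in one compact set of positive definite matrices. Integrating
\eqref{descent} and using \eqref{gain}, we get
$\sum_j\int\chi(c_j)\,d\mu<\infty$, whence $\chi(c_j)\to0$ a.e. At a
point where this holds, every cluster value of the sequence $c_j$ is a
scalar matrix of trace $k$. So $c_j\to I$ a.e.

Put $a_j:=(u_0q_0\cdots u_{j-1}q_{j-1})^{-1}\in GL_k(A)$, so that
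$b=a_j^*c_ja_j$. Then $d(b,a_j^*a_j)=d(c_j,I)$ is bounded. In
particular the $a_j$ are uniformly bounded, and
$a_j^*a_j-b=a_j^*(I-c_j)a_j\to0$ a.e.

Finally, finitely many bounded linear functionals on $M_k(C(X))$ are
given by matrix measures which are absolutely continuous with respect
to a single probability measure $\mu$. The last assertion thus follows
from bounded convergence.
\end{proof}

Our results leave two questions untouched. The spaces $X$ in Theorem
\ref{main} are infinite-dimensional, and we do not know whether
$M_2(A)$ can fail to be logmodular for a logmodular uniform algebra on
a finite-dimensional space. Nor do we know whether it can fail for a
Dirichlet uniform algebra.

\end{document}
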